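# A comparison principle for seed sensitivity and its application to non-uniform spaced seeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the Bernoulli model, every spaced seed whose match positions do not form an arithmetic progression is asymptotically more sensitive than the contiguous seed of the same weight. This settles a conjecture of Buhler, Keich and Sun, previously known under a restriction on the span. The advantage appears as soon as the alignment length exceeds the span by a constant times the number of jokers, where the constant depends only on the match probability $p$. The proof bounds the paths of an arbitrary seed by those of the probability-weighted automaton of the contiguous seed. For large weights, we show that the smallest gain in hit rate over all such seeds tends to exactly $1+p(1-p)$.

## 1 Introduction

A seed is a pattern of positions at which two sequences must agree before a search program tries to align them. Spaced seeds [4, 12] allow *jokers* between these positions, and usually detect more alignments than the contiguous seed with the same number of match positions. The common explanation is that their hits overlap less (see e.g. [6]). It is natural to ask for which seeds the advantage is real.

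The answer depends on three things. The first is the shape of the seed. A seed is *uniform* if its match positions form an arithmetic progression. Choi and Zhang [5] showed that a uniform seed is never more sensitive than the contiguous one.

The second is the number of places where the seed fits. Keich, Li, Ma and Tromp [8] proved that, in the Bernoulli model, a spaced seed hits at least as often as the contiguous one when both get the same number of placements. However, a longer seed has fewer placements in a given alignment, and their inequality does not make up for this loss.

The third is the alignment length $n$. Buhler, Keich and Sun [3] showed that the probability of missing an alignment decays like $\lambda^n$, where $\lambda$ is an eigenvalue associated with the seed automaton. They conjectured that, in the Bernoulli model, every non-uniform seed has a strictly smaller $\lambda$ than the contiguous seed of its weight. Li, Ma and Zhang [10, 14] proved this for seeds whose span is bounded by a certain exponential function of the weight. To our knowledge, this is the best previous result.

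In this paper we prove the conjecture for all weights, spans and match probabilities, and we locate the length at which the advantage appears. A non-uniform seed of span $\ell$ with $\Delta$ jokers is no better than the contiguous seed for $n\le \ell+(1-p)^2\Delta$. It is strictly better for all $n>\ell+C(p)\Delta$, where $C(p)$ is explicit and independent of the seed.

The framework of Kucherov, Noé and Roytberg [9] (see also [11]) describes the alignments, their distribution and the seed by separate automata, and obtains sensitivity as a sum over the paths of their product. There the product is used to evaluate one seed. We use the recurrence of the contiguous seed, which can also be read off such a product, to bound all seeds at once. The basic comparison step is in essence the induction of [8]. The new point is that, for a non-uniform seed, every step saves a definite amount that does not depend on the span.

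In the second part of the paper we find the exact size of the gain for large weights. The hit rate of a non-uniform seed exceeds that of the contiguous seed by a factor of at least $1+p(1-p)-o(1)$, and the seed $\mathtt{\#\#\cdots\#\_\#}$ attains this value.

## 2 General framework

### 2.1 Alignments and probability assignment

Fix $0<p<1$ and put $q=1-p$. Alignment columns are independent variables $X_i$, $i\in\mathbb Z$. Each equals $1$ (match) with probability $p$ and $0$ (mismatch) with probability $q$. In the terms of [9], the probability transducer has one state.

A *seed* is a set of integers $S=\{s_1<\dots<s_w\}$ with $s_1=0$ and $w\ge2$. Its *weight* is $w$, its *span* is $\ell=s_w+1$, and it has $\Delta=\ell-w$ jokers. The contiguous seed is $I=\{0,\dots,w-1\}$. A *placement* $t\in\mathbb Z$ *covers* the positions $t+S$, and is a *hit* if all of them are matches.

**Definition 1.** For finite sets $T,O\subset\mathbb Z$, let $Q(T\mid O)$ be the probability that no placement in $T$ is a hit, given that all positions of $O$ are matches. We write $Q(T)=Q(T\mid\emptyset)$. The *sensitivity* of $S$ on alignments of length $n$ is
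$$\sigma_S(n)=1-Q(\{1,\dots,n-\ell+1\}).$$

Clearly $Q(T\mid O)$ does not increase when $T$ or $O$ grows. We also use Harris' inequality [7]: for independent binary variables, two decreasing events $A$ and $B$ satisfy $\Pr(A\cap B)\ge\Pr(A)\Pr(B)$. It gives
$$Q(T\cup T'\mid O)\ \ge\ Q(T\mid O)\,Q(T'\mid O). \tag{1}$$
By (1) and Fekete's lemma, the *hit rate*
$$\rho(S)=\lim_{N\to\infty}-\tfrac1N\log Q(\{1,\dots,N\})$$
exists. The number $\lambda$ of the Introduction is $e^{-\rho(S)}$. The conjecture thus says that $\rho(S)>\rho(I)$ for every non-uniform $S$.

### 2.2 The automaton of the contiguous seed

The product of the automaton of $I$ with the Bernoulli transducer has states $0,\dots,w$, which record the length of the current run of matches. From a state $i<w$ it moves to $i+1$ with weight $p$ and to $0$ with weight $q$. State $w$ is final.

Let $a_N$ be the probability that $I$ has no hit among the placements $1,\dots,N$, and put $a_N=1$ for $N\le0$. For $N\ge1$, this is the total weight of the initial paths of length $N+w-1$ that avoid the final state.

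**Lemma 2.** *For $N\ge1$,*
$$a_N=\sum_{j=1}^w p^{j-1}q\,a_{N-j},\qquad a_N\ge q\,a_{N-w},\qquad a_N\le(1-qp^w)\,a_{N-1}. \tag{2}$$
*For $N\ge2$,*
$$a_N\ge\bigl(1-qp^w(1-p^w)^{-w}\bigr)a_{N-1}. \tag{3}$$

*Proof.* The recurrence is obtained by cutting a path at its first return to state $0$. The second relation holds because a mismatch at position $w$ rules out the placements $1,\dots,w$, and the later placements do not cover that position.

We have $a_0-a_1=p^w$. For $N\ge2$, placement $N$ is the first hit exactly when it is a hit, $X_{N-1}=0$, and none of the placements $1,\dots,N-w-1$ is a hit. Hence
$$a_{N-1}-a_N=qp^w a_{N-w-1}.$$
By monotonicity and (1), $a_{N-1}\le a_{N-w-1}\le(1-p^w)^{-w}a_{N-1}$. The remaining two inequalities follow. ∎

### 2.3 Comparing a seed with the contiguous seed

For a general seed we do not read the alignment from left to right. We take the leftmost pending placement and read its positions in order until we meet a mismatch. The pairs $(T,O)$ serve as states, and each step has the weight of a return to state $0$ in the automaton above.

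**Lemma 3.** *Let $T$ be finite and nonempty, and let $t=\min T$. For $1\le j\le w$, put $x_j=t+s_j$ and $O_j=\{x_1,\dots,x_{j-1}\}$, and let $T_j$ be the set of placements of $T$ that do not cover $x_j$. Then*
$$Q(T)=\sum_{j=1}^w p^{j-1}q\;Q(T_j\mid O_j),\qquad |T|-j\le|T_j|\le|T|-1 .$$

*Proof.* If $t$ is not a hit, there is a first index $j$ with $X_{x_j}=0$, and each $j$ has probability $p^{j-1}q$. The placements covering $x_j$ are then not hits, and the others do not depend on $X_{x_j}$. A placement covering $x_j$ has the form $t+s_j-s_i$. It is at least $t$ only if $i\le j$, and it equals $t$ for $i=j$. ∎

Dropping the condition $O_j$ and applying induction gives $Q(T)\le a_{|T|}$, the inequality of [8]. This discards two possible savings. A mismatch may remove fewer than $j$ placements, and a surviving placement may cover positions already known to be matches.

*Example 1.* Let $T=\{0,\dots,5\}$ and $j=3$. For the seed $\mathtt{\#\#\#}$, the mismatch removes placements $0,1,2$, and no survivor covers a known match. For the seed $\mathtt{\#\#\_\#}=\{0,1,3\}$, it removes $0,2,3$. Placement $1$ survives, and its first position is known to be a match.

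## 3 Non-uniform seeds

### 3.1 Runs and overlaps

For $\delta\in\mathbb Z$, let $r(\delta)=|(S+\delta)\setminus S|$. Then
$$r(-\delta)=r(\delta),\qquad r(\delta+\delta')\le r(\delta)+r(\delta').$$
Two placements at distance $\delta$ overlap exactly when $r(\delta)<w$.

For $\delta>0$, a *$\delta$-run* is a maximal arithmetic progression of difference $\delta$ contained in $S$. The $\delta$-runs partition $S$. Counting their last elements shows that there are $r(\delta)$ of them. In particular, a non-uniform seed has $r(\delta)\ge2$ for every $\delta>0$.

Put
$$\mu=\prod_{k\ge1}(1-p^k)^k .$$
This number depends only on $p$, and it is positive because $\sum_k kp^k$ converges.

**Lemma 4.** *For $1\le k<w$, at most $k(k+1)/2$ integers $\delta>0$ satisfy $r(\delta)\le k$. Consequently,*
$$\prod_{\delta>0,\ r(\delta)<w}\bigl(1-p^{r(\delta)}\bigr)\ \ge\ \mu .$$

*Proof.* If $r(\delta)\le k$, one of the $k+1$ largest elements $x$ of $S$ satisfies $x+\delta\in S$. Then $x+\delta$ is also among these elements, so $\delta$ is one of their positive differences.

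It follows that the values $r(\delta)<w$, listed in increasing order, are termwise at least $1,2,2,3,3,3,\dots$. This gives the bound on the product. ∎

### 3.2 The value of known matches

The next lemma measures the second kind of saving. It holds wherever the surviving placement lies in $T$.

**Lemma 5.** *If $u\in T$ and $\emptyset\ne O\subseteq u+S$, then*
$$Q(T\mid O)\le\bigl(1-\mu^2q\,p^{\,w-|O|}\bigr)\,Q(T).$$

*Proof.* Choose $x\in O$, and let $T^x$ be the set of placements of $T$ that do not cover $x$. Conditioning on $X_x$ gives
$$Q(T\mid O\setminus\{x\})=p\,Q(T\mid O)+q\,Q(T^x\mid O).$$
The left side is at most $Q(T)$, and $T^x\subseteq T\setminus\{u\}$. Therefore
$$Q(T)-Q(T\mid O)\ \ge\ q\bigl(Q(T\setminus\{u\}\mid O)-Q(T\mid O)\bigr).$$
The last difference is the conditional probability that $u$ is the only hit in $T$. It equals $p^{w-|O|}\,Q(T\setminus\{u\}\mid u+S)$.

Given that $u$ is a hit, a placement $v\neq u$ is a hit with probability $p^{r(v-u)}$. Let $F$ be the set of placements of $T$ that do not overlap $u$. Each distance from $u$ occurs at most twice, so (1) and Lemma 4 give
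$$Q(T\setminus\{u\}\mid u+S)\ \ge\ \mu^2Q(F)\ \ge\ \mu^2Q(T).$$
The lemma follows. ∎

### 3.3 The main inequality

The *gaps* of $S$ are the differences $s_{i+1}-s_i$.

**Theorem 6.** *Let $S$ be non-uniform, and put $c=\kappa pq^4/2$ with $\kappa=\mu^2$. Every set $T$ of $N\ge1$ placements satisfies*
$$Q(T)\ \le\ a_N\,e^{-c\,p^w(N-1)} .$$
*If the first or the last gap of $S$ is a smallest gap, the same holds with $\kappa=q/2$.*

*Proof.* Put $\eta=cp^w$ and $\gamma=2\eta/q^2=\kappa q^2p^{w+1}$. Define $B_N=a_Ne^{-\eta(N-1)}$ for $N\ge1$, and $B_N=1$ for $N\le0$. The sequence $B$ is nonincreasing, and (2) gives
$$B_{M-1}-B_M\ \ge\ qp^wB_{M-1}\qquad(M\ge1). \tag{4}$$

We first show that $B$ nearly satisfies the recurrence of the contiguous seed:
$$\sum_{j=1}^w p^{j-1}q\,B_{M-j}\ \le\ (1+\gamma)B_M\qquad(M\ge1). \tag{5}$$
For $1\le j\le w$ we have $B_{M-j}\le B_M\,(a_{M-j}/a_M)\,e^{\eta j}$. Since $wp^w\le p+\dots+p^w\le p/q$ and $c\le q$, we have $\eta j\le1$, and so $e^{\eta j}\le1+2\eta j$. By (2), the numbers $p^{j-1}q\,a_{M-j}/a_M$ sum to $1$, and the $j$-th is at most $p^{j-1}$. The left side of (5) is therefore at most
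$$B_M\Bigl(1+2\eta\sum_{j\ge1}jp^{j-1}\Bigr)=(1+\gamma)B_M .$$

We now prove $Q(T)\le B_N$ by induction on $N=|T|$. Equality holds for $N=0$ and $N=1$. Let $N\ge2$, and use the notation of Lemma 3. By induction, for every $j$,
$$Q(T_j\mid O_j)\le Q(T_j)\le B_{|T_j|}\le B_{N-j}.$$
In view of Lemma 3 and (5), it suffices to find one index $j$ with
$$p^{j-1}q\,\bigl(B_{N-j}-Q(T_j\mid O_j)\bigr)\ \ge\ \gamma B_N . \tag{6}$$
Let $d=s_2$ be the first gap, and put $u=t+d$.

*Case 1: $u\notin T$.* Take $j=2$. The only placement of $T$ that covers $x_2$ is $t$, so $Q(T_2\mid O_2)\le B_{N-1}$. By (4), the left side of (6) is at least $q^2p^{w+1}B_{N-2}$. This is at least $\gamma B_N$ because $\kappa\le1$.

*Case 2: $u\in T$.* Let $b$ be the largest index such that $s_i=(i-1)d$ for all $i\le b$. Since $S$ is non-uniform, $2\le b<w$. Take $j=b+1$.

We claim that $u$ does not cover $x_{b+1}$. Otherwise $s_{b+1}=s_i+d$ for some $i$, necessarily with $i\le b$, so that $s_{b+1}=id$. As $s_{b+1}>s_b=(b-1)d$, this forces $i=b$, against the choice of $b$.

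Thus $u\in T_j$. Moreover, $O_j$ contains
$$O=\{x_2,\dots,x_b\}=\{u+s_1,\dots,u+s_{b-1}\}.$$
Put $M=|T_j|\ge1$. For $\kappa=\mu^2$, Lemma 5 and the induction hypothesis give
$$Q(T_j\mid O)\ \le\ \bigl(1-\kappa q\,p^{\,w-b+1}\bigr)B_M . \tag{7}$$
We have $Q(T_j\mid O_j)\le Q(T_j\mid O)$ and $B_M\le B_{N-j}$. So the left side of (6) is at least
$$p^bq\cdot\kappa q\,p^{w-b+1}B_{N-j}=\gamma B_{N-j}\ge\gamma B_N.$$
This proves the first statement.

For the second statement, reflecting $S$ and $T$ lets us assume that $d$ is a smallest gap. Only (7) needs a new proof, now with $\kappa=q/2$.

A placement of $T_j$ to the left of $u$ is at distance less than $d$ from $u$, so it does not overlap $u$. Hence a mismatch at $u+s_k$ removes at most $k$ placements of $T_j$. We read the remaining positions of $u$ in order and apply the induction hypothesis:
$$Q(T_j\mid O)\le\sum_{k=b}^wp^{k-b}q\,B_{M-k}
=p^{1-b}\Bigl(\sum_{k=1}^wp^{k-1}qB_{M-k}-\sum_{k=1}^{b-1}p^{k-1}qB_{M-k}\Bigr).$$
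By (5), the first sum in parentheses is at most $(1+\gamma)B_M$. The second is at least $(1-p^{b-1})B_M+q(B_{M-1}-B_M)$, which by (4) is at least $(1-p^{b-1}+q^2p^w)B_M$. Since $\gamma\le q^2p^w/2$, we obtain
$$Q(T_j\mid O)\le\bigl(1-\tfrac12q^2p^{\,w-b+1}\bigr)B_M,$$
which is (7). ∎

Note that the index $b$ cancels in Case 2. If the seed departs from an arithmetic progression late, the favourable step is rare, but it leaves proportionally more known matches.

### 3.4 Sensitivity on alignments of a given length

**Theorem 7.** *Let $S$ be a seed of weight $w$ and span $\ell$, with $\Delta\ge1$ jokers.*

1. *If $S$ is non-uniform and $c$ is as in Theorem 6, then*
$$\rho(S)\ge\rho(I)+cp^w,\qquad\text{and}\qquad \sigma_S(n)>\sigma_I(n)\ \text{ for all } n>\ell+\frac{\Delta}{cq}.$$
2. *For every $S$, we have $\sigma_S(n)\le\sigma_I(n)$ whenever $n\le\ell+q^2\Delta$.*
3. *If $S$ is uniform, then $\rho(S)=\rho(I)$, and $\sigma_S(n)\le\sigma_I(n)$ for all $n$.*

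Part 1 proves the conjecture, with $C(p)=2/(\mu^2pq^5)$. Part 2 shows that the dependence on $\Delta$ has the right order for every seed. Part 3 is known [3, 5] and is included to complete the classification.

*Proof.* If $n<\ell$ then $\sigma_S(n)=0$, so assume $\nu=n-\ell\ge0$. The seed $S$ has $\nu+1$ placements, and $I$ has $\nu+1+\Delta$. We use the bound $1-p^w\ge e^{-p^w/q}$, which follows from $-\log(1-x)\le x/(1-x)$ and $1-p^w\ge q$.

1. The inequality between the rates follows from Theorem 6 by letting $N\to\infty$. By Theorem 6 and (1),
$$1-\sigma_S(n)\le a_{\nu+1}e^{-cp^w\nu},\qquad 1-\sigma_I(n)\ge a_{\nu+1}e^{-\Delta p^w/q}.$$
The first bound is smaller than the second when $c\nu>\Delta/q$.

2. By (1) and (2),
$$1-\sigma_S(n)\ge(1-p^w)e^{-\nu p^w/q},\qquad 1-\sigma_I(n)\le(1-p^w)e^{-qp^w\Delta}.$$
The first bound is at least the second when $\nu\le q^2\Delta$.

3. Let $d$ be the common gap. The residue classes modulo $d$ are independent, and $S$ acts on each as a contiguous seed. So $Q(\{1,\dots,N\})$ is a product of $d$ factors, each equal to $a_{\lfloor N/d\rfloor}$ or $a_{\lceil N/d\rceil}$, and the rates agree. Concatenating the $d$ subsequences of an alignment gives a Bernoulli word of length $n$, in which each hit of $S$ becomes a hit of $I$. ∎

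Since $\rho(I)\le-\log(1-p^w)\le p^w/q$, part 1 also gives $\rho(S)\ge(1+cq)\,\rho(I)$. The relative gain is thus bounded below independently of both weight and span.

## 4 Seeds of large weight

The constant $c$ is far from optimal. In this section we fix $p$, let $w\to\infty$, and find the best constant for the hit rate. All $o(1)$ terms are uniform over seeds of weight $w$.

### 4.1 Hit rate and isolated hits

Let $D=\{\delta>0: r(\delta)<w\}$, and define
$$\theta(S)=Q(D\mid S).$$
This is the probability that a hit is not followed by an overlapping hit. It plays the role of the extremal index [13], or of the inverse clump size [1]. Note that $\theta(I)=q$.

The next proof uses the conditioning argument of Boppana and Spencer [2].

**Lemma 8.** *Let $m_N=Q(\{1,\dots,N\})$ and $\theta=\theta(S)$. For $N\ge1$, we have $m_N\le(1-\theta p^w)\,m_{N-1}$. For $N\ge\ell$, we have*
$$m_N\ge\bigl(1-\theta p^w(1-p^w)^{-w^4}\bigr)m_{N-1}.$$
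*In particular, $\rho(S)=(1+o(1))\,\theta(S)\,p^w$.*

*Proof.* Let $T=\{1,\dots,N-1\}$. By translation, $m_N=Q(\{0\}\cup T)$, so $m_{N-1}-m_N=p^wQ(T\mid S)$. By (1),
$$Q(T\mid S)\ge Q(T\cap D\mid S)\,Q(T\setminus D)\ge\theta\,m_{N-1}.$$

Now let $N\ge\ell$, so that $D\subseteq T$. Let $F$ consist of the placements of $T$ that overlap no placement of $D\cup\{0\}$. By independence, $Q(T\mid S)\le\theta\,Q(F)$. A placement overlaps at most $w^2$ placements, itself included, so $|T\setminus F|\le w^4$. By (1), $m_{N-1}\ge(1-p^w)^{w^4}Q(F)$, which gives the second inequality.

The last claim follows because $w^4p^w\to0$. ∎

### 4.2 The smallest possible gain

Let $D_k=\{\delta>0:r(\delta)\le k\}$. In a seed of large weight, all these shifts are small multiples of one number.

**Lemma 9.** *Let $k\ge1$, $w>2^{k+1}k^2$ and $D_k\ne\emptyset$. Then there is $g>0$ such that $D_k\subseteq\{g,2g,\dots,kg\}$ and $S$ has a $g$-run with more than $k$ elements.*

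*Proof.* See Appendix A. ∎

**Lemma 10.** *If $S$ is non-uniform, $k\ge1$ and $w>2^{k+1}k^2$, then*
$$\theta(S)\ \ge\ (q+pq^2)\Bigl(1-\sum_{i>k}i^2p^i\Bigr).$$

*Proof.* By Lemma 4, at most $i^2$ shifts in $D$ have $r(\delta)=i$. By (1) and a union bound,
$$\theta(S)\ge Q(D_k\mid S)\Bigl(1-\sum_{i>k}i^2p^i\Bigr).$$
It remains to show that $Q(D_k\mid S)\ge q+pq^2$. We may assume $D_k\neq\emptyset$, and we take $g$ from Lemma 9. We choose three positions outside $S$.

- Let $x$ be the last element of the long $g$-run, plus $g$. Then $x\notin S$, and $x$ is covered by each of the placements $g,2g,\dots,kg$.
- Let $h\ge1$ be the least integer such that $y=x+hg\notin S$. For $1\le m\le k$ with $m\ne h$, we have $y-mg\in S$. For $m<h$ this follows from the choice of $h$, and for $m>h$ the point lies in the long run. So placement $mg$ covers $y$.
- Since $S$ is non-uniform, $r(hg)\ge2$. So placement $hg$ covers a position $z\notin S$ with $z\ne x$. Also $z\ne y$, because $y-hg=x\notin S$.

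No placement of $D_k$ is a hit if $X_x=0$, or if $X_x=1$ and $X_y=X_z=0$. These disjoint events are independent of the positions in $S$, and their total probability is $q+pq^2$. ∎

**Theorem 11.** *Fix $p$. As $w\to\infty$, with $S$ ranging over the non-uniform seeds of weight $w$,*
$$\inf_S\frac{\rho(S)}{\rho(I)}\longrightarrow1+pq,\qquad \sup_S\frac{\rho(S)}{\rho(I)}\longrightarrow\frac1q .$$
*Moreover, for every $\varepsilon>0$ there is $w_0$ such that every non-uniform seed of weight $w\ge w_0$ satisfies*
$$\sigma_S(n)>\sigma_I(n)\quad\text{for all}\quad n\ge\ell+\Bigl(\frac1{pq}+\varepsilon\Bigr)\Delta .$$

*Proof.* By Lemma 8, $\rho(S)/\rho(I)=(1+o(1))\,\theta(S)/q$. Apply Lemma 10 with $k$ tending slowly to infinity. This gives numbers $\theta_w\to q+pq^2$ such that $\theta(S)\ge\theta_w$ for all non-uniform $S$ of weight $w$.

For the matching upper bound, take $S=\{0,\dots,w-2,\,w\}$. Outside $S$, placement $1$ covers $\{w-1,w+1\}$ and placement $2$ covers $\{w-1,w+2\}$. Hence $\theta(S)\le q+pq^2$, and the first limit follows.

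For the second limit, $\theta(S)\le1$ always holds. The seed $\{2^i-1:0\le i<w\}$ has distinct positive differences, so $r(\delta)=w-1$ on $D$. For this seed, $\theta(S)\ge1-w^2p^{w-1}\to1$.

Finally, let $\nu=n-\ell$. By Lemma 8 and (3), there are numbers $\theta'_w\to q$ such that, for large $w$,
$$1-\sigma_S(n)\le(1-p^w)e^{-\theta_wp^w\nu},\qquad 1-\sigma_I(n)\ge(1-p^w)e^{-\theta'_wp^w(\nu+\Delta)} .$$
So $\sigma_S(n)>\sigma_I(n)$ whenever $\nu>\Delta\,\theta'_w/(\theta_w-\theta'_w)$. The last fraction tends to $1/(pq)$. ∎

The upper value $1/q$ is the one predicted by the clumping heuristic [1] for hits that do not cluster. The new part is the lower value. For $p=0.7$, it says that every non-uniform seed of large enough weight improves the hit rate by at least $21\%-o(1)$. Such a seed wins on all alignments of length at least $\ell+5\Delta$.

## 5 Discussion

We compared every spaced seed with the probability-weighted automaton of the contiguous seed. In the Bernoulli model, the comparison gives a complete classification: a seed is more sensitive than the contiguous one on long alignments if and only if it is non-uniform. For such a seed, the change occurs at lengths $\ell+\Theta(\Delta)$, with constants that depend only on $p$.

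We then determined the extreme values of the gain for large weights. The lower extreme shows that no sequence of non-uniform seeds can approach the contiguous seed in relative hit rate, however long or nearly regular its members are.

Several questions remain. For general seeds, the factor $\mu^2$ in Theorem 6 is very small when $p$ is close to $1$. We replaced it by $q/2$ when an end gap is smallest, which covers every seed that begins or ends with $\mathtt{\#\#}$. We do not know whether a bound polynomial in $p$ and $q$ holds for all seeds, nor which non-uniform seed is least sensitive for a given finite weight. Our proofs also rely on independent columns, and do not cover the Markov and hidden Markov transducers of [9].

## References

1. D. Aldous. *Probability Approximations via the Poisson Clumping Heuristic.* Springer, 1989.
2. R. Boppana and J. Spencer. A useful elementary correlation inequality. *J. Combin. Theory Ser. A* 50, 1989.
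3. J. Buhler, U. Keich and Y. Sun. Designing seeds for similarity search in genomic DNA. *RECOMB* 2003; *J. Comput. System Sci.* 70, 2005.
4. S. Burkhardt and J. Kärkkäinen. Better filtering with gapped $q$-grams. *Fund. Inform.* 56, 2003.
5. K. P. Choi and L. Zhang. Sensitivity analysis and efficient method for identifying optimal spaced seeds. *J. Comput. System Sci.* 68, 2004.
6. L. Hahn, C.-A. Leimeister, R. Ounit, S. Lonardi and B. Morgenstern. RasBhari: optimizing spaced seeds for database searching, read mapping and alignment-free sequence comparison. arXiv:1511.04001.
7. T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.
8. U. Keich, M. Li, B. Ma and J. Tromp. On spaced seeds for similarity search. *Discrete Appl. Math.* 138, 2004.
9. G. Kucherov, L. Noé and M. Roytberg. A unifying framework for seed sensitivity and its application to subset seeds. arXiv:cs/0601116, 2006.
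10. M. Li, B. Ma and L. Zhang. Superiority and complexity of the spaced seeds. *SODA* 2006.
11. T. Marschall, I. Herms, H.-M. Kaltenbach and S. Rahmann. Probabilistic arithmetic automata and their applications. arXiv:1011.5778.
12. B. Ma, J. Tromp and M. Li. PatternHunter: faster and more sensitive homology search. *Bioinformatics* 18, 2002.
13. G. L. O'Brien. Extreme values for stationary and Markov sequences. *Ann. Probab.* 15, 1987.
14. L. Zhang. Superiority of spaced seeds for homology search. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 4, 2007.

## A Proof of Lemma 9

The set $D_k$ is finite because $k<w$. Let $\delta=\max D_k$. We first prove the following claim.

(∗) *If $\xi>0$ and $r(\xi)<w/k$, then $S$ has a $\xi$-run with more than $k$ elements, and $\xi\ge\delta/k$.*

The $w$ elements of $S$ are divided among fewer than $w/k$ runs, so some $\xi$-run has at least $k+1$ elements. Take $k+1$ consecutive elements of that run. If $k\xi<\delta$, their positive differences are all smaller than $\delta$, so they lie in distinct $\delta$-runs. This contradicts $r(\delta)\le k$, and (∗) follows.

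Now define
$$E_0=D_k\cup\{0\},\qquad E_{i+1}=\{\,|x-y| : x,y\in E_i\,\}.$$
These sets form an increasing chain inside $[0,\delta]$. By subadditivity, $r\le2^ik$ on $E_i$.

For $i\le k$, a positive difference of two elements of $E_i$ has $r\le2^{k+1}k<w/k$. By (∗), it is at least $\delta/k$. Therefore $|E_i|\le k+1$. Since $|E_0|\ge2$, the chain $E_0\subseteq\dots\subseteq E_k$ cannot be strictly increasing. So $E_i=E_{i+1}$ for some $i<k$.

This set $E_i$ is closed under absolute differences. Let $g$ be its least positive element. Repeated subtraction of $g$ shows that $E_i=\{0,g,\dots,mg\}$, and $m\le k$ by the bound on $|E_i|$. Hence $D_k\subseteq\{g,\dots,kg\}$. Finally, $r(g)\le2^kk<w/k$, so (∗) provides a $g$-run with more than $k$ elements. ∎
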